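\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Up}{\mathsf{Up}}
\newcomm% 
and{\Down}{\mathsf{Down}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Spectral Size on the Penrose Tiling]{Spectral Size on the Penrose Tiling:\\ Local Rules and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hamiltonian of a quasicrystal is a finite object, consisting of a fixed tiling and a local rule. We prove that the size of its spectrum nevertheless cannot be computed, even roughly. From any counter machine we construct a local rule defining a graph on the vertices of the Penrose tiling. If the machine halts, the graph Laplacian has finite spectrum and a basis of finitely supported eigenfunctions. Otherwise, its spectrum and its absolutely continuous spectrum both equal $[0,4]$. Hence no algorithm approximates the Lebesgue measure, capacity, or fractal dimensions of such spectra with error control, and the existence of a spectral gap is undecidable.

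The same holds for the square Fibonacci structure, and, in a fixed energy window, for connected graphs. The tiling is the same for every machine. The proof stores counters in its hierarchy of scales, and shows that periodicity of rectangle exchange maps over the golden field is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The Penrose tiling is the standard planar model of a quasicrystal, and the spectra of operators on it remain poorly understood. In one dimension, questions of size often have uniform answers. For instance, a Schr\"odinger operator whose potential is a non-constant local function of the Fibonacci word always has spectrum of Lebesgue measure zero \cite{DL}. No comparable theory exists in the plane, where most of the evidence is numerical.

Colbrook, Embree and Fillman \cite{CEF} put such computations on a rigorous footing. They asked which algorithms can approximate the size of a spectrum, which are optimal, and how they can exploit additional structure. Given spectral covers with error bounds (their assumption \textbf{(S1)}), they compute Lebesgue measure and capacity from above, the number of components from below, and Hausdorff dimension in two limits. They also show that two-sided error control is impossible in general.

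Their impossibility proofs rely on an adversary, who waits until the algorithm has read finitely much data and then changes a limit-periodic potential. A quasicrystal leaves no room for this. Its geometry is fixed and self-similar, its Hamiltonian is given by a finite table, and an algorithm can read the whole table. This leads to the following

\begin{quote}
\textbf{Question:} \emph{Given the local rule of a Hamiltonian on the Penrose tiling, can one compute the size of its spectrum with error control? Can one decide whether the spectrum has a gap, or has measure zero?}
\end{quote}

\noindent We show that all the answers are negative.

\subsection{Contributions and roadmap}

Our main result, Theorem~\ref{thm:main}, converts a two-counter machine $M$ into a local rule for a graph $G_M$ on the vertices of the Penrose tiling. Degrees are at most two, and edge lengths are bounded independently of $M$. The Laplacian of $G_M$ behaves in one of the two ways shown in Table~\ref{tab}. Since halting is undecidable, no algorithm can tell them apart. In particular, the one-sided algorithms of \cite{CEF} remain optimal when the input is a completely specified Penrose Hamiltonian.

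\begin{table}[h]
\caption{The dichotomy of Theorem~\ref{thm:main}. Its computational consequences are in Corollary~\ref{cor}, and a version for connected graphs is Theorem~\ref{thm:conn}.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Property}&\textbf{$M$ halts}&\textbf{$M$ does not halt}\\
\hline\hline
Spectrum & a finite set & $[0,4]$\\
Number of components & at least $2$ & $1$\\
Lebesgue measure & $0$ & $4$\\
Capacity & $0$ & $1$\\
Hausdorff and box-counting dimensions & $0$ & $1$\\
Absolutely continuous spectrum & empty & $[0,4]$\\
\hline
\end{tabular}
\end{table}

The edges of $G_M$ follow a finite automaton that walks on the tiling. Two obstacles arise. First, the automaton cannot write, and the tiling carries no information about $M$. Section~\ref{sec:counters} shows that the automaton can still keep any fixed number of counters in its own position.

Second, the spectrum is sensitive to every trajectory, including those that start in meaningless states. Arbitrarily long trajectories of any kind already fill $[0,4]$. So if $M$ halts, \emph{all} trajectories must have bounded length, although the bound cannot be computed from $M$. Section~\ref{sec:mortal} achieves this by forcing every long trajectory to contain a long, correctly initialized simulation of $M$.

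Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:spec} passes from automata to operators. We do not settle the conjectures of \cite{CEF} about their three particular Penrose Laplacians. Section~\ref{sec:final} discusses this and other limitations.

\subsection{Connections with previous work}

Hege, Moscolari and Teufel \cite{HMT} proved that the spectrum of a self-adjoint finite-range operator of finite local complexity can be computed to any prescribed accuracy in the Hausdorff metric, given its local patches. Thus the operators considered here satisfy \textbf{(S1)}. Their spectra are computable as sets, while the sizes of those sets are not.

Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW} proved that the spectral gap problem is undecidable for many-body spin systems, whose ground states can hold the tape of a Turing machine. Here there is one particle in a fixed environment. Grabowski \cite{Gr} proved that it is undecidable whether a convolution operator on a certain product of lamplighter groups has a kernel. Barbieri, Kari and Salo \cite{BKS} proved that periodicity is undecidable for reversible automata walking on arbitrary colorings of $\Z^2$. In both of these settings, every finite pattern is available to hold a computation. The Penrose tiling offers only polynomially many patterns of each size, all prescribed in advance. Undecidability results for piecewise affine maps \cite{BBKPT} use expansion and contraction, whereas our maps are piecewise translations.

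We borrow three ideas. Interrupting an unbounded search by recursive calls is due to Hooper \cite{Ho}; see also Kari and Ollinger \cite{KO}. Walking around a configuration tree to make a computation reversible comes from Sipser \cite{Si} and Lange, McKenzie and Tapp \cite{LMT}. The height function of Lemma~\ref{lem:height} is of the kind used to describe critical eigenstates of quasicrystals by Sutherland \cite{Su} and Mac\'e \emph{et al.} \cite{Mace}.

\section{Mathematical Preliminaries}\label{sec:prelim}

Throughout,
\[
\alpha=\tfrac{\sqrt5-1}{2},\qquad \OO=\Z+\alpha\Z,\qquad \rho=\alpha^6=5-8\alpha\approx0.0557 .
\]
The numbers $\alpha$ and $\rho$ are units of the ring $\OO$, and $\rho\equiv1\pmod{4\OO}$. The \emph{index} of $t=m\alpha+m'\in\OO$ is $m=(t-\bar t)/\sqrt5$, where the bar denotes Galois conjugation. A point is \emph{generic} if none of its coordinates lies in $\OO$. We write $|\cdot|$ for the maximum norm on $\mathbb{R}^2$, and set $e=(1,1)$ and $D=(-4,4)^2$. Constants implied by $\asymp$ are absolute.

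\subsection{Graphs given by local rules}

Let $\zeta=\exp(2\pi i/5)$. Following de Bruijn \cite{dB}, a Penrose tiling is the rhombus tiling dual to five grids of lines
\[
\{p\in\mathbb{C}:\operatorname{Re}(p\zeta^{-j})+\gamma_j\in\Z\},\qquad j=0,\dots,4,
\]
where $\sum_j\gamma_j=0$ and no three lines meet. A crossing of grids $j$ and $k$ corresponds to a rhombus with edges $\zeta^j$ and $\zeta^k$, and a line corresponds to a ribbon of rhombi. Let $\mathcal V$ be the vertex set of the tiling.

\begin{definition}[Penrose and Fibonacci graphs]
A Penrose graph is a simple graph on $\mathcal V\times\{1,\dots,k\}$ such that, for some $r$, edges have length at most $r$ and the edges at $(v,i)$ are determined, up to translation, by $i$ and the tiles within distance $r$ of $v$. The finite table recording this dependence is its local rule.

A Fibonacci graph is a graph on $\Z^2$ defined in the same way, with the rule at $(m,n)$ reading finite windows of the two Fibonacci words
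\[
f_m(\theta_1),\quad f_n(\theta_2),\qquad f_m(\theta)=\lfloor(m+1)\alpha+\theta\rfloor-\lfloor m\alpha+\theta\rfloor,\qquad \theta_1,\theta_2\notin\OO .
\]
\end{definition}

The Laplacian of a graph $G$ is $[L_G\psi](u)=\sum_{u'\sim u}(\psi(u)-\psi(u'))$. All Penrose tilings have the same finite patches, and these can be listed by inflation. Hence $\Sp(L_G)$ depends only on the rule. The same is true for Fibonacci graphs.

\subsection{The golden rotation}

Let $Rx=x+\alpha\bmod1$, and let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. We use the golden case of Slater's theorem on return times \cite{Sl}.

\begin{lemma}[Three return times]\label{lem:slater}
Let $0<\ell<1/2$ and let $j_0$ be the least integer with $\alpha^{j_0}<\ell$. Suppose that the orbit of $x\in(0,\ell)$ avoids $0$ and $\ell$. Then the first return of $x$ to $(0,\ell)$ under $R^{\pm1}$ takes $F_j$ iterations and has displacement $\mp(-\alpha)^j$, for some $j\in\{j_0,j_0+1,j_0+2\}$.
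\end{lemma}

The element $-\alpha$ has order $6$ modulo $4\OO$. So, once the direction is known, the displacement modulo $4\OO$ determines $j$ modulo $6$.

For generic $x\in(0,1)$, define the \emph{height} $h:\Z\to\Z$ along its orbit by $h(0)=0$ and
\[
h(p+1)-h(p)=(-1)^p\,\mathbf 1\{R^px<\alpha^2\}.
\]

\begin{lemma}[The height can be followed at every scale]\label{lem:height}
The first return map of $R$ to $(0,\rho^n)$ is $x\mapsto\rho^nR(x/\rho^n)$. For $n=1$ the return times are $13$ and $21$. Moreover:
\begin{enumerate}
\item[(a)] If $p<p'$ are consecutive visits to $(0,\rho^n)$, then $p'-p$ is odd and
\[h(p')-h(p)=(-1)^p\,\mathbf 1\{\rho^{-n}R^px<\alpha^2\}.\]
\item[(b)] $|h(p)-h(p')|\le C\log(2+|p-p'|)$ for an absolute constant $C$.
\item[(c)] The oscillation of $h$ on an interval tends to infinity with its length, uniformly in $x$ and in the interval.
\end{enumerate}
\end{lemma}

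\begin{proof}
Code a point by $\mathtt P$ if it is less than $\alpha^2$, and by $\mathtt N$ otherwise. The first return map to $(0,\alpha^2)$ adds $\alpha^3$ on $(0,\alpha^4)$, with itinerary $\mathtt{PN}$. It subtracts $\alpha^4$ on $(\alpha^4,\alpha^2)$, with itinerary $\mathtt{PNN}$. It is therefore a rescaled copy of $R$. By iteration, the itinerary of a return to $(0,\rho^n)$ is the image under $\tau^{3n}$ of the letter of the rescaled point, where $\tau(\mathtt P)=\mathtt{PN}$ and $\tau(\mathtt N)=\mathtt{PNN}$.

For a word $w=w_0w_1\cdots$, put $c(w)=\sum_j(-1)^j\mathbf 1\{w_j=\mathtt P\}$. The words $u=\tau^2(\mathtt P)=\mathtt{PNPNN}$ and $v=\tau^2(\mathtt N)=\mathtt{PNPNNPNN}$ have $c(u)=2$ and $c(v)=1$. Thus $\tau^3(\mathtt P)=uv$ and $\tau^3(\mathtt N)=uvv$ have lengths $13$ and $21$, with $c(uv)=1$ and $c(uvv)=0$. It follows that $\tau^3$ preserves both $c$ and the parity of length. This proves (a).

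An orbit segment of length $L$ splits into boundedly many complete returns at each of $O(\log(2+L))$ scales. So (a) implies (b).

If $w'$ is a proper prefix of $w$ of even length, then $\tau^3(w')\mathtt{PN}$ is a proper prefix of $\tau^3(w)$ of even length, on which $c$ equals $c(w')+1$. Hence $h$ oscillates by at least $n$ during every return to $(0,\rho^n)$. This proves (c).
\end{proof}

\subsection{Walkers and counter machines}

\begin{definition}[Walker]
A walker has finitely many states and a register holding a generic point $z=(x,y)\in D$. In one step, it compares $x$ and $y$ with finitely many prescribed elements of $\OO$. Depending on its state and the outcomes, it either stops, or changes state and adds a prescribed vector of $\OO^2$ to $z$. It also stops if $z$ would leave $D$. A run is a sequence of steps starting from an arbitrary state and register.
\end{definition}

A \emph{two-counter machine} $M$ is a finite program that increments, decrements, and tests for zero two non-negative integers, both initially zero. The set of such machines that halt is recursively enumerable and complete for that class \cite{Mi}. In particular, its complement is not recursively enumerable.

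\section{Counters from Self-Similarity}\label{sec:counters}

A walker can add only finitely many vectors and make only finitely many comparisons. We show that it can nevertheless operate at every scale $\rho^g$, using the size of its register to remember $g$.

\subsection{Searches}

A \emph{search} has a slope $\kappa\in\{1,1+\alpha\}$ and a sign $\pm$. It begins by checking that $z\in(0,\alpha^3)^2$, and stops the walker otherwise. It then repeats the following step, called a \emph{move}.

\begin{quote}
If $x\notin(0,1)$, stop the walker. Otherwise add $t(1,-\kappa)$ to $z$, where $t=R^{\pm1}x-x$. If now $y>0$, the search \emph{finishes}. If $y<-\kappa$, stop the walker. Otherwise the search \emph{continues}.
\end{quote}

The sum of the numbers $t$ is kept in the state modulo $4\OO$. We call it the \emph{residue} of the search.

Moves preserve $\ell=x+y/\kappa$. The search finishes when $x$ enters the \emph{target} $(0,\ell)$, and stops the walker when $x>1+\ell$. A search that passes its initial check has $0<\ell<1/2$. It therefore performs the first return of Lemma~\ref{lem:slater}, in $\asymp1/\ell$ moves. Even without the initial check, conservation of $\ell$ shows that
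\begin{equation}\label{eq:three}
|z'|\le3|z|\quad\text{whenever moves lead from $z$ to a finishing point $z'$.}
\end{equation}

\subsection{A simulation lemma}

Call $z$ \emph{marked} if
\[
z=\rho^g(e+\rho Z)\qquad\text{with an integer $g\ge1$ and $Z\in D$.}
\]
Since $e+\rho D\subset(0.77,1.23)^2$, the pair $(g,Z)$ is unique. An \emph{instruction} is one of the following operations on this pair:
\begin{itemize}
\item a step of a walker with register $Z$, leaving $g$ fixed;
\item the zoom $\Up:(g,Z)\mapsto(g+1,Z/\rho)$;
\item the zoom $\mathsf{Down}:(g,Z)\mapsto(g-1,\rho Z)$.
\end{itemize}
An instruction stops the walker if $z$ is not marked, or if the result would violate $g\ge1$ or $Z\in D$.

\begin{lemma}[Instructions can be carried out by searches]\label{lem:sim}
Each instruction can be carried out by a finite-state routine that makes one comparison and then boundedly many searches. The choice of searches, and the outcome reported, depend only on that comparison and on the residues.
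\end{lemma}

\begin{proof}
The comparison is $x<\alpha^7$. For marked $z$, it decides whether $g\ge2$.

\emph{Reading.} With $\kappa=1$, perform $n$ forward, $2n$ backward, and $n$ forward searches. These bring the register back to $z$. All initial checks succeed if $z$ is marked. Let $j$ be the exponent in Lemma~\ref{lem:slater} for the first search, and put $b=\lfloor j/6\rfloor$. The other exponents differ from $j$ by at most two, and all are known modulo $6$. So the routine knows every displacement exactly in units of $\rho^b$, without knowing $b$.

Each search takes $\asymp\rho^{-b}$ moves. Hence the finishing points include all $z+t(1,-1)$ with $t\in\OO\cap(-x,y)$ of index at most $c_0n\rho^{-b}$ in modulus, where $c_0>0$ is absolute. For fixed $c\in\OO$, the index of $\rho^bc$ is $O_c(\rho^{-b})$. Thus, for large $n$, the total displacement $\rho^bc$ occurs if and only if $-x<\rho^bc<y$.

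The routine can therefore compare $x/\rho^b$ and $y/\rho^b$ with any prescribed finite set of positive elements of $\OO$. If $z$ is marked, then $g\in\{b,b+1\}$. So the routine can decide whether $z$ is marked, find $g-b$, make the required comparisons of $Z$, and locate $z/\rho^g$ to any fixed accuracy.

\emph{Writing.} It remains to add $\rho^gc$ for a known vector $c$ in a finite subset of $\OO^2$. For the zooms, $c=(\rho^{\pm1}-1)e$. Both endpoints are marked, so the segment from $z/\rho^g$ to $z/\rho^g+c$ lies in $[\rho/2,2/\rho]^2$.

The vectors $(1,-\kappa)$ form a basis of $\OO^2$ over $\OO$, and $\OO$ is dense in $\mathbb R$. We can therefore write $c$ as a sum of vectors $t(1,-\kappa)$, with $t\in\OO$, whose partial sums stay within $\rho/4$ of the segment $[0,c]$. The corresponding points lie in $(0,0.07)^2$, so the searches along these lines pass their checks, by \eqref{eq:three}.

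Each summand $\rho^gt(1,-\kappa)$ has index $O(\rho^{-g})$ and joins two points of the positive quadrant. It is therefore produced by boundedly many searches of slope $\kappa$, whose sign is that of $-\bar t$. The routine knows $\ell/\rho^g$ to high relative accuracy. Each residue then determines the displacement in units of $\rho^g$, so the routine knows when the summand has been reached.
\end{proof}

We build the bound on the number of searches into the states of the routine. It then holds whatever the initial state.

\subsection{Layers}

The register $Z$ is as good as the original one, so Lemma~\ref{lem:sim} can be iterated. Put $z_0=Z_0=z$ and $b_0=-1$. If $z_{i-1}\in\rho^{b_i}(e+\rho D)$ for an integer $b_i$, necessarily unique, put
\[
z_i=z_{i-1}-\rho^{b_i}e,\qquad g_i=b_i-b_{i-1}-1,\qquad Z_i=\rho^{-b_i-1}z_i .
\]
Then
\begin{equation}\label{eq:layers}
z=(\rho^{b_1}+\dots+\rho^{b_i})e+z_i,\qquad Z_{i-1}=\rho^{g_i}(e+\rho Z_i),\qquad |z_i|\le|z_{i-1}|.
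\end{equation}

An \emph{instruction of layer $i\ge1$} acts on $(g_i,Z_i)$. A \emph{search of layer $i\ge0$} acts on $Z_i$. By Lemma~\ref{lem:sim}, an instruction of layer $i$ is carried out by searches of layer $i-1$. Their moves are instructions of layer $i-1$, or actual steps if $i=1$. So any finite program that uses finitely many layers compiles to a walker.

An instruction of layer $i$ leaves $b_1,\dots,b_{i-1}$ unchanged. The zooms $\Up_i$ and $\mathsf{Down}_i$ change $b_i$ by $\pm1$ and leave $z_i$ unchanged, and hence also all later $b_j$.

We use six layers. The sequence $\Up_6,\Up_5,\dots,\Up_i$ \emph{increments} $g_i$, and is possible if $Z_6\in\rho D$. The sequence $\mathsf{Down}_i,\dots,\mathsf{Down}_6$ \emph{decrements} $g_i$, and is possible if $g_i\ge2$. Both preserve $z_6$ and the other gaps $g_j$. A comparison at layer $i-1$ tests whether $g_i=1$. Thus $g_1,\dots,g_6$ are counters, and the smaller $z_6$ is, the more room they have.

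\section{Bounding Every Run}\label{sec:mortal}

This section proves the following.

\begin{theorem}[Boundedness of runs is undecidable]\label{thm:walker}
From a two-counter machine $M$ one can compute a walker $W_M$, with a distinguished state, such that:
\begin{enumerate}
\item[(a)] If $M$ halts, the lengths of all runs of $W_M$ are uniformly bounded.
\item[(b)] If $M$ does not halt, the run from the distinguished state and any generic marked point is infinite and never repeats a configuration.
\end{enumerate}
\end{theorem}

The construction has two safeguards. A long search of layer $0$ passes close to the origin, and there it will call a fresh simulation of $M$. A long search of a higher layer will be made to drive $b_1$ through a long range of values, which causes long searches of layer $0$.

\subsection{Tying the first layer to the height}

Let $A\ge50$ be an integer, fixed below. Add to the state a sign $\sigma$ and an integer $\beta\in[-2A,2A]$. The walker stops if $\beta$ would leave this range. Write $Z_1=(X,Y)$, and modify the searches of layer $1$ as follows.
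\begin{itemize}
\item A forward move adds $\sigma$ to $\beta$ if it starts at $X<\alpha^2$, and in all cases then reverses $\sigma$. A backward move applies the inverse update.
\item After a move at which the search continues: if $\beta\ge A$ and $X<\rho$, apply $\Up_1$ and subtract $A$ from $\beta$. If instead $\beta\le-A$, apply $\mathsf{Down}_1$ and add $A$ to $\beta$.
\end{itemize}
The first coordinate of $z_1$ stays on one orbit of $R$. Let $p\in\Z$ be its position on that orbit, numbered so that $\sigma=(-1)^p$ initially, and let $h$ be the height.

\begin{lemma}\label{lem:guard}
If a modified search passes its initial check and finishes, it has the same effect on $z_1$, and the same residue, as the original search. Its moves and zooms preserve
\begin{equation}\label{eq:inv}
Ab_1+\beta-h(p).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height}, a move takes the first coordinate of $z_1$ to its next or previous visit to the window $(0,\rho^{b_1+1})$. The unscaled target is initially inside this window, and $\mathsf{Down}_1$ enlarges the window. The zoom $\Up_1$ is applied only at a point that lies in the new window and to the right of the target. So the target always stays inside the window, and no visit to it is missed. The residue is unaffected because $\rho\equiv1\pmod{4\OO}$.

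Lemma~\ref{lem:height}(a) shows that a move preserves the relation $\sigma=(-1)^p$ and changes $\beta$ and $h(p)$ equally. The zooms preserve $Ab_1+\beta$ and $p$.
\end{proof}

Consequently, an instruction of a higher layer that is completed has its intended effect, except that $b_1$ may change.

\subsection{The program}

The walker has two procedures. The distinguished state is the start of the first.

\medskip
\noindent\textbf{Driver.} Repeat forever: move $Z_1$ into $\rho D$ by a step of layer $1$, then apply $\Up_1$. (Such a step exists because $\OO^2$ is dense.)

\medskip
\noindent\textbf{Test.}
\begin{enumerate}
\item[(T1)] While $|Z_6|<\rho^4$: increment $g_1$, $g_2$ and $g_5$, then execute the next command of $M$ on the counters $g_3-1$ and $g_4-1$. If $M$ has halted, stop the walker.
\item[(T2)] Decrement $g_3$ and $g_4$ until they equal $1$. Then, while $g_5>1$, decrement $g_5$, $g_2$ and $g_1$.
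\item[(T3)] Return.
\end{enumerate}
\medskip

We call the steps and zooms issued directly by these procedures \emph{top-level instructions}. Apart from the bookkeeping of states, all instructions in all layers come from a finite list that is independent of $M$ and $A$. So one absolute constant $N$ bounds the number of searches in each routine of Lemma~\ref{lem:sim}.

Compile both procedures down to layer $0$. Number as $s=1,\dots,S$ the states reached when a move of layer $0$ has been made and its search continues. Let $a_0$ be a large integer, fixed below. For $a=a_0+s$, let $u_s=(\rho^{b_1}+\dots+\rho^{b_6})e$ and $\delta_s=\rho^{b_6+1}$, where the $b_i$ are given by
\[
(g_1,\dots,g_6)=(a,a,1,1,1,a).
\]
We complete $W_M$ with two kinds of actual steps.

\medskip
\noindent\textbf{Call.} This step is inserted just before each state $s$. If $|z|\ge\delta_s$, go on to $s$. Otherwise add $u_s$ to $z$, forget the state, and start Test with $\sigma=1$, $\beta=0$ and $M$ in its initial state.

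\medskip
\noindent\textbf{Return.} Suppose that $g_1,\dots,g_6$ exist and are positive, and that for some $s$ and $a=a_0+s$,
\[
g_1+g_2=2a,\qquad g_3=g_4=g_5=1,\qquad g_6=a.
\]
Then replace $z$ by $z_6$ and go to state $s$. Otherwise stop.
\medskip

Each of these involves finitely many rectangles and translations, so each is a single step. Neither contains a search, so the definition of $S$ is not circular. The forgotten state is stored in the gap $g_6$. This is why finitely many states allow recursion of unbounded depth.

\subsection{Calls}

\begin{lemma}\label{lem:call}
For suitable absolute constants $A$ and $a_0$, the following hold.
\begin{enumerate}
\item[(a)] A call made at $z$ before state $s$ either stops the walker, or leads after finitely many steps to state $s$ with register $z$. If $M$ does not halt, the second alternative holds.
\item[(b)] If $M$ halts, there are $T<\infty$ and $\delta>0$ such that every call lasts at most $T$ steps, and every call with $|z|<\delta$ stops the walker.
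\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|z|<\delta_s$, and at first ignore nested calls. We show by induction on time that all instructions of Test are completed.

At the start of a top-level instruction, put $m=a+g_5$. Then $z_6=z$. Since $g_5$ counts the commands of $M$ executed, and is decreased only after $g_3$ and $g_4$ have been reset, we have $b_6=O(m)$ and $b_2=2m+O(1)$. All constants here are independent of $A$, $a_0$ and $M$.

At this moment, $z_1$ differs from its initial value by at most ten terms $\pm\rho^be$ with $b=O(m)$. During the instruction it is further displaced, at any given time, by at most $N$ whole or partial searches in each layer. Each of these has an unscaled target of length at least $\rho^{O(m)}$, so its displacement has index at most $\rho^{-O(m)}$. Therefore $|p-p_0|\le\rho^{-O(m)}$, where $p_0$ is the initial value of $p$. By Lemma~\ref{lem:height}(b),
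\[
|h(p)-h(p_0)|\le C_1m
\]
with $C_1$ absolute. Fix $A\ge\max(4C_1,50)$. The net number of top-level zooms of layer $1$ is $g_5+O(1)$. So Lemma~\ref{lem:guard} gives $|b_1-m|\le m/4+O(1)$. For large $a_0$, both $g_1$ and $g_2$ stay above $m/2$, and no zoom or initial check in the first two layers fails.

Nor does $\beta$ overflow. The target of a search of layer $1$ is shorter than $\rho^2$ in the units of $X$. Hence it never contains two consecutive visits to $(0,\rho)$. An opportunity to zoom thus arises within any $42$ consecutive moves, and $|\beta|\le A+42$.

So Test does what it says. Each round of (T1) enlarges $|Z_6|$ by a factor of at least $\rho^{-2}$, and $z\ne0$. Hence (T1) ends, either because $M$ has halted or because room has run out. In the second case, (T2) restores $b_2,\dots,b_6$, and Return restores $z$ and $s$.

Now consider a nested call, made at a point $w$. It occurs in a search of layer $0$ with $\ell\asymp\rho^{b_1}$, so
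\begin{equation}\label{eq:nested}
|w|\ge\ell/2\ge c\rho^{b_1}
\end{equation}
for an absolute $c>0$. On the other hand, $|z|<4\rho^{b_6+1}\le\rho^{b_1+a_0}$. For large $a_0$ we get $|w|\ge2|z|$. Calls with $|z|\ge1$ do nothing. Part (a) follows by induction on $\lceil\log_2(1/|z|)\rceil$.

Suppose that $M$ halts. Then (T1) has boundedly many rounds in every call, so all the $b_i$ are bounded. Each call therefore takes boundedly many steps outside its nested calls. By \eqref{eq:nested} and the doubling of $|z|$, the depth of nesting is bounded as well. This gives $T$. Finally, if $|z|$ is small enough, room does not run out before $M$ halts, so the call cannot return.
\end{proof}

We also require $3^{6N}\rho^{a_0}\le1/2$. Since $A$ and $a_0$ are absolute, $W_M$ is computable from $M$.

\subsection{Runs from arbitrary states}

\begin{proof}[Proof of Theorem~\ref{thm:walker}]
If $M$ does not halt, Lemma~\ref{lem:call} shows that calls have no effect. The Driver then runs forever with $b_1\to\infty$. A deterministic run that visits infinitely many configurations never repeats one. This proves (b).

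Suppose that $M$ halts, and consider any finite run. Below, ``bounded'' means bounded in terms of $M$ alone. By Lemma~\ref{lem:call}, after discarding at most the last $T$ steps, we may assume that every call made during the run returns during the run. Each such call is made at $|z|\ge\delta$, lasts at most $T$ steps, and has no effect. It suffices to bound the length of the run with these calls deleted.

What remains is a sequence of \emph{segments}, separated by Return steps that have no matching call. A segment may begin in the middle of an instruction of each layer, with a state unrelated to the register. Call an instruction \emph{complete} if it starts and ends within the segment. Complete instructions have their intended effect, by Lemmas~\ref{lem:sim} and~\ref{lem:guard}. In each layer, all instructions of a segment except possibly the first and last are complete.

\smallskip
\emph{Step 1: searches of layer $0$ are bounded.} Consider any part of such a search, with invariant $\ell$ of either sign. There is a bounded number of moves within which $x$ visits every subinterval of $(0,1)$ of length $\delta/4$. If $\ell\ge\delta/4$, the search finishes within this time. If $\ell\le-\delta/4$, it stops the walker. If $|\ell|<\delta/4$, it reaches a point with $x<\delta/4$, and hence $|z|<\delta$. It cannot continue from there, since that would require a call.

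Instructions of layer $1$ therefore have bounded duration. Each complete one contains a search with $\asymp\rho^{-b_1}$ moves. So $b_1$ is bounded before and after each of them.

\smallskip
\emph{Step 2: top-level instructions are bounded.} Consider a top-level instruction of layer at least $2$, complete or not. Along the complete instructions of layer $1$ inside it, the quantity \eqref{eq:inv} is constant. Since $b_1$ and $\beta$ are bounded, $h(p)$ has bounded oscillation. The jumps of $p$ are bounded because $b_1$ is. So $h$ has bounded oscillation on the whole interval swept by $p$. By Lemma~\ref{lem:height}(c), that interval has bounded length.

In a search of any layer $i\ge1$, each complete move adds to the first coordinate of $z_i$, and hence of $z_1$, a number with nonzero index of a fixed sign. Thus $p$ is strictly monotone from one move to the next. Every such search therefore has boundedly many moves. By induction on the layer, the top-level instruction has bounded duration.

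\smallskip
\emph{Step 3: segments are bounded.} Each complete round of the Driver increases $b_1$, which is bounded. Each complete round of a loop in Test contains an instruction of layer $6$. It hence contains, for $i=3,4,5$, a search of layer $i-1$ with $\asymp\rho^{-g_i}$ moves. By Step 2, the gaps $g_3,g_4,g_5$ are bounded in such rounds. Every loop of Test changes one of these gaps strictly monotonically. So a segment contains boundedly many top-level instructions, and has bounded length.

\smallskip
\emph{Step 4: there are boundedly many segments.} Consider a segment between two Return steps, which leave the registers $w$ and $w'$ respectively. We claim that
\begin{equation}\label{eq:halve}
|w'|\le|w|/2\qquad\text{and}\qquad|w|\ge c_M>0 .
\end{equation}
This clearly bounds the number of segments.

The segment opens at a time $t_0$ inside a top-level instruction of Test, of some layer $i$. It also opens inside one instruction of each layer $1\le j\le i$. Let $t_j$ be the time at which that instruction ends. Between $t_{j-1}$ and $t_j$, the vector $z_{j-1}$ changes only through complete moves of at most $N$ searches. By \eqref{eq:three} and \eqref{eq:layers},
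\[
|z_j(t_j)|\le|z_{j-1}(t_j)|\le3^N|z_{j-1}(t_{j-1})|,\qquad\text{and so}\qquad|z_5(t_i)|\le3^{6N}|w| .
\]
All these vectors exist, as does $z_6(t_i)$. Indeed, $z_{j-1}$ stays unchanged until the next instruction of layer $j$ or the closing Return, and either would stop the walker if $b_j$ did not exist.

After $t_i$, all top-level instructions are complete. They preserve $z_6$. They change $g_6$ by at most one in total, because every whole increment or decrement of $g_1,\dots,g_5$ preserves $g_6$. The closing Return finds $g_6>a_0$. Hence $w'=z_6(t_i)$ and $g_6(t_i)\ge a_0$. Since $|z_6|<4\rho^{b_6+1}$ and $|z_5|>0.77\rho^{b_6}$, the vector $z_6$ is smaller than $z_5$ by a factor $0.3$. Likewise $|z_4|>0.77\rho^{b_5}$ gives
\[
|z_6(t_i)|\le\rho^{a_0}|z_4(t_i)| .
\]
If $i\le5$, then $|z_4(t_i)|\le|z_{i-1}(t_i)|\le3^{6N}|w|$. If $i=6$, then $b_5$ does not change between $t_5$ and $t_6$, so $|z_4(t_6)|\le2|z_4(t_5)|\le3^{6N}|w|$. In both cases $|w'|\le3^{6N}\rho^{a_0}|w|\le|w|/2$.

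Finally, $b_5$ is bounded at the closing Return, and it changes by a bounded amount after $t_i$, by Step 3. So $|z_4(t_i)|$ is bounded below, and therefore so is $|w|$. This proves \eqref{eq:halve}, and with it (a).
\end{proof}

\section{Spectra of Two-Dimensional Quasicrystals}\label{sec:spec}

\subsection{The dichotomy}

\begin{theorem}[Finite spectrum or a full band]\label{thm:main}
From a two-counter machine $M$ one can compute the local rule of a Penrose graph $G_M$ on $\mathcal V$, with degrees at most two and edge lengths bounded by an absolute constant, such that:
\begin{enumerate}
\item[(a)] If $M$ halts, $\Sp(L_{G_M})$ is a finite set with at least two points, and $\ell^2(\mathcal V)$ has an orthonormal basis of eigenfunctions whose supports have uniformly bounded size.
\item[(b)] If $M$ does not halt, $\Sp(L_{G_M})=\Sp_{\mathrm{ac}}(L_{G_M})=[0,4]$.
\end{enumerate}
The same holds for a Fibonacci graph on $\Z^2$ whose edges are horizontal or vertical and have length at most two.
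\end{theorem}

\begin{proof}
\emph{Step 1: the walker on $\Z^2$.} Place the configurations of $W_M$ with
\[
z\equiv(\theta_1+m\alpha,\ \theta_2+n\alpha)\pmod{\Z^2}
\]
at the site $(m,n)$. There are finitely many per site. A comparison asks whether $\theta_1+m\alpha$ or $\theta_2+n\alpha$ lies in an arc of the circle with endpoints in $\alpha\Z$. This is determined by a computable finite window of the corresponding Fibonacci word. Adding a vector of $\OO^2$ shifts the site by its pair of indices. By inserting intermediate states, we may assume that each step goes to the same site or an adjacent one.

Join each configuration to its successor. The resulting multigraph has bounded degree and is given by a local rule. If $M$ halts, Theorem~\ref{thm:walker} shows that its components are trees of bounded depth, and hence of bounded size. Otherwise, by density, some site carries a marked register. Its run from the distinguished state is infinite and does not repeat. Since each vertex has at most one successor, the component of this run is an infinite tree.

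\smallskip
\emph{Step 2: a permutation.} Order the half-edges at each vertex cyclically, by a fixed local convention. Let $\pi$ be the permutation of half-edges that crosses the edge and then passes to the next half-edge at the new vertex.

In a tree, a finite orbit of $\pi$ is a closed walk, so it crosses each of its edges in both directions. The orbit is then closed under both reversal and the cyclic orders, and exhausts the tree. Thus $\pi$ has uniformly bounded orbits if $M$ halts, and has an infinite orbit otherwise. In neither case is it the identity.

\smallskip
\emph{Step 3: one vertex per site.} Cut $\Z^2$ into rectangular cells along the columns with $\{\theta_1+m\alpha\}<\rho^k$ and the rows with $\{\theta_2+n\alpha\}<\rho^k$. By Lemma~\ref{lem:height}, these fractional parts, divided by $\rho^k$, again form two generic orbits of $R$. So we may perform Steps 1 and 2 with cells in place of sites, still by a local rule.

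Color each cell by windows of the two rescaled words, long enough that distinct cells at distance at most $4$ receive different colors. Label each half-edge by its type and the color of its cell, and number the labels. Take $k$ so large that the sides of each cell exceed twice the number of labels by at least two. Put the half-edge with label $i$ at the offset $(2i,2i)$ in its cell.

Join each half-edge to its image under $\pi$ by a horizontal segment followed by a vertical one. By the coloring, the horizontal segments are pairwise disjoint, and so are the vertical ones. Apart from the intended junctions, segments can therefore meet only in interior crossings. At each crossing, let the horizontal segment skip the common site, using an edge of length two. Leave unused sites isolated.

This defines a Fibonacci graph whose nontrivial components are subdivisions of the orbits of $\pi$. If $M$ halts, they are cycles or single edges of bounded size, and (a) follows. Otherwise one component is a two-sided infinite path. Its Laplacian is a direct summand with absolutely continuous spectrum $[0,4]$. Since degrees are at most two, the whole spectrum lies in $[0,4]$, and (b) follows.

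\smallskip
\emph{Step 4: the Penrose tiling.} Let $p_{m,n}$ be the crossing of line $m$ of grid $0$ with line $n$ of grid $1$, and let $Q_{m,n}$ be its rhombus. The identities $\zeta^{-4}+\zeta^{-1}=\alpha$ and $\zeta^{-2}+1=\alpha\zeta^{-1}$ give
\[
\operatorname{Re}(p_{m,n}\zeta^{-4})+\gamma_4=m\alpha-n+\theta_1,\qquad
\operatorname{Re}(p_{m,n}\zeta^{-2})+\gamma_2=n\alpha-m+\theta_2,
\]
for constants $\theta_1,\theta_2$. These are not in $\OO$, because no three lines meet.

The tiles $Q_{m,n}$ and $Q_{m+1,n}$ are consecutive rhombi with edges $1,\zeta$ on a common ribbon, and lie at bounded distance. By the first formula, exactly $f_m(\theta_1)$ rhombi with edges $\zeta,\zeta^4$ lie between them. Similarly, exactly $f_n(\theta_2)$ rhombi with edges $1,\zeta^2$ lie between $Q_{m,n}$ and $Q_{m,n+1}$. So the grid $\Z^2$ and both Fibonacci words can be read locally from the tiling.

Identify $(m,n)$ with the vertex $v$ for which $Q_{m,n}$ has corners $v$, $v+1$, $v+\zeta$, $v+1+\zeta$. Transfer the graph of Step 3, and leave all other vertices isolated.
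\end{proof}

\subsection{Impossibility results}

\begin{corollary}\label{cor}
Take as input the local rule of a Penrose graph, or of a Fibonacci graph.
\begin{enumerate}
\item[(a)] No algorithm computes the Lebesgue measure of $\Sp(L_G)$ with error less than $2$. None computes its capacity, its Hausdorff dimension, or either box-counting dimension with error less than $1/2$.
\item[(b)] None of these quantities can be computed as an increasing limit. The number of components cannot be computed as a decreasing limit.
\item[(c)] It is undecidable whether the spectrum is an interval, has measure zero, has capacity zero, or contains the point $1/2$, and whether there is absolutely continuous spectrum.
\item[(d)] If ZFC is consistent, there is a rule for which $\Sp(L_G)=[0,4]$, but ZFC does not prove that $\Sp(L_G)$ is infinite.
\end{enumerate}
\end{corollary}

\begin{proof}
An algorithm as in (a) or (c) would distinguish the two cases of Theorem~\ref{thm:main}. Here we use that in the halting case the spectrum consists of algebraic integers, and so omits $1/2$. An algorithm as in (b) would enumerate the machines that do not halt. For (d), let $M$ look for a contradiction in ZFC and apply G\"odel's second incompleteness theorem.
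\end{proof}

By \cite{HMT} and \cite[Theorem 3.1]{CEF}, measure and capacity can be computed from the rule as decreasing limits, and the number of components as an increasing limit. Part (b) shows that these classifications are exact.

The graphs $G_M$ are disconnected. This is not essential, since destructive interference can decouple the same operator inside a connected graph.

\begin{theorem}[Connected graphs]\label{thm:conn}
From $M$ one can compute the rule of a connected Penrose graph $G'_M$, with degrees and edge lengths bounded by absolute constants, such that $\Sp(L_{G'_M})\cap[40,\infty)$ is finite if $M$ halts and equals $[41,45]$ otherwise. No algorithm computes the measure of the whole spectrum with error at most $1$ for all connected Penrose graphs.
\end{theorem}

\begin{proof}
Take the vertices $(v,i,\epsilon)$ with $v\in\mathcal V$, $1\le i\le20$ and $\epsilon\in\{-1,0,1\}$. Edges of the first kind join $(v,i,1)$ to $(v,j,-1)$ for all $i,j$. Edges of the second kind join:
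\begin{itemize}
\item $(v,i,0)$ to $(v,i,\pm1)$;
\item $(v,i,0)$ to $(v',i,0)$, when $vv'$ is an edge of a tile;
\item $(v,i,\epsilon)$ to $(v',i,\epsilon)$ for $\epsilon=\pm1$, when $vv'$ is an edge of $G_M$.
\end{itemize}
This graph is connected. Write its Laplacian as $L_1+L_2$, according to the two kinds of edges. Penrose vertices have degree at most $7$, so $0\le L_2\le18$.

The eigenvalues of $L_1$ are $0$, $20$ and $40$. The last eigenspace consists of the functions $\psi(v,i,\epsilon)=\epsilon\,u(v)$. It is invariant under $L_2$, which acts on $u$ as $1+L_{G_M}$. On its orthogonal complement, $L_1+L_2\le38$. Hence
\[
\Sp(L_{G'_M})=K_M\cup\big(41+\Sp(L_{G_M})\big),\qquad K_M\subset[0,38].
\]

By \cite{HMT}, we can compute upper bounds $k_n$ that decrease to the measure of $K_M$. Suppose that $\mu$ approximates the measure of the whole spectrum within $1$. Then $M$ fails to halt if and only if $\mu-k_n>2$ for some $n$. So an algorithm for $\mu$ would enumerate the machines that do not halt.
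\end{proof}

\section{Final Remarks and Conjectures}\label{sec:final}

Complete knowledge of a Penrose Hamiltonian gives arbitrarily accurate pictures of its spectrum, but no general method for determining its size. In particular, no decidable condition on local rules characterizes zero-measure spectrum, in contrast with Schr\"odinger operators on the Fibonacci chain.

The proof also has a dynamical consequence. Viewed as a map of $(\theta_1,\theta_2)$, the oriented graph in Step 3 of Theorem~\ref{thm:main} is a bijection of the torus, up to boundaries, that translates each of finitely many rectangles. All its data lie in $\OO$, and it has finite order exactly when $M$ halts. So it is undecidable whether a rectangle exchange over $\OO$ is periodic.

\subsubsection*{Conjectures}
\begin{itemize}
\item \textbf{Two limits.} We have ruled out error control for the dimensions, but have not shown that the two-limit classifications of \cite{CEF} are sharp for local rules. We conjecture that they are, and that deciding zero measure is $\Pi^0_2$-complete.
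\item \textbf{A single operator.} We conjecture that the spectrum of some Penrose graph has non-computable Lebesgue measure.
\end{itemize}

\subsubsection*{Extensions}
\begin{itemize}
\item \textbf{Particular models.} The hopping range of $G_M$ is fixed, but the radius of its rule grows with $M$, as it must. Our results neither prove nor refute the conjectures of \cite{CEF} for the models $T_1$, $T_2$ and $T_3$.
\item \textbf{Planar graphs and scalar potentials.} Our graphs have crossing edges. It remains open whether the dichotomy can be realized by planar graphs, or by a scalar potential added to the nearest-neighbor Laplacian.
\end{itemize}

\end{document}
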